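\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Hy}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\bs}{\backslash}
\newcommand{\QCat}{\mathbf{QCat}}
\newcommand{\CSS}{\mathbf{CSS}}
\newcommand{\WKan}{\mathbf{WKan}}
\newcommand{\Seg}{\mathbf{SegCat}}
\newcommand{\Man}{\mathbf{Man}}
\DeclareMathOperator{\Cosk}{Cosk}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
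\DeclareMathOperator*{\colim}{colim}

\title{Quasi-categories vs Segal stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the quasi-categories in a site with finite limits are equivalent to the complete Segal objects in geometric stacks, at every finite level of truncation. Without truncation the equivalence holds for pretoposes, for the flat site and for smooth manifolds. It fails for affine schemes with \'etale, smooth or fppf covers.
\end{abstract}

\maketitle

\section*{Introduction}

Quasi-categories go back to Boardman and Vogt \cite{BV}, and complete Segal spaces to Rezk \cite{R1}. Joyal and Tierney proved in \cite{JT} that the two notions have the same homotopy theory: the functor $p_1^*$, which regards a simplicial set as a discrete simplicial space, is a left Quillen equivalence. Both notions make sense in geometry. Let $\V$ be a site, for instance the affine schemes with their smooth surjections. Behrend and Getzler \cite{BG} define an $n$-category in $\V$ to be a simplicial object whose inner horn maps are covers, invertible above dimension $n$, and whose invertible edges cover the vertices. They show that these objects, which we call quasi-categories of level $n$, form a category of fibrant objects. On the other side there are the complete Segal objects in the geometric stacks of Simpson \cite{Si} and To\"en and Vezzosi \cite{TV}. Such an object $X$ has level $n$ if $X_0$ is $n$-geometric and $X_1$ is $(n-1)$-geometric over $X_0\times X_0$. We show that completion defines a functor
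$$L:\QCat_n(\V)\to\CSS_n(\V),$$
and our main result extends the theorem of Joyal and Tierney from sets to sites.

\begin{maintheorem}
The functor $L$ induces an equivalence of $\infty$-categories
$$\QCat_n(\V)[\mathrm{hypercovers}^{-1}]\simeq\CSS_n(\V)$$
when $1\le n<\infty$ and $\V$ is any site closed under finite limits. It does so for $n=\infty$ when $\V$ is a pretopos, when $\V$ is closed under towers of covers, and when $\V$ is the site of smooth manifolds. For $n=\infty$ it is not essentially surjective when $\V$ is the site of affine schemes over a suitable field with \'etale, smooth or fppf covers.
\end{maintheorem}

When $\V$ is the category of sets and $n=\infty$, the functor $L$ is the derived functor of $p_1^*$, and the statement is that of \cite{JT}. We use results of \cite{JT} on stalks, so we are not giving a new proof of that case. A general site carries no model structure, and a Segal stack has no first row. The place of the first row is taken by a weakly contractible category of resolutions. For manifolds we also prove a version at each level $1\le n\le\infty$: Lie $n$-categories are equivalent to the complete Segal stacks of level $n$ whose source and target maps are submersive. Joyal and Tierney also compare quasi-categories with Segal categories. We obtain an equivalence of that kind for pretoposes and for manifolds, by inverting only the hypercovers which fix the vertices:
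$$\WKan_n(\V)[\text{strict hypercovers}^{-1}]\simeq\Seg_n(\V).$$

The closest earlier results treat either groupoids or presheaves. Pridham \cite{Pr} showed that $n$-geometric stacks are presented by $n$-groupoids in affine schemes, and we use his method of resolution. Related localisation theorems for $n$-groupoids are due to Nuiten \cite{Nu} and Zeng \cite{Ze}. Zhu \cite{Zh} compared Lie $2$-groupoids with stacky Lie groupoids. Meadows \cite{Me} extended the theorem of \cite{JT} to simplicial presheaves, where no representability is required.

\medskip

The paper consists of six sections followed by an addendum, an appendix and an epilogue. Section one introduces sites and geometric stacks, and section two Segal stacks and their hypercovers. In section three we show that the quasi-categories in $\V$ are exactly the simplicial objects of $\V$ which hypercover a complete Segal stack. The equivalence is proved in section four, apart from an extension property of manifolds which occupies section five. Section six treats Segal categories. The counterexample is in the addendum, and the appendix contains the criterion for localisation that we use. The epilogue discusses the hypotheses and what remains open.

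\tableofcontents

\section{Sites and geometric stacks}

In this section we fix the geometric setting. We index geometric stacks as in \cite{Pr}, but we put no condition on the diagonal and we allow an infinite level.

\medskip

Let $\X$ be an $\infty$-topos with enough points. Its objects will be called \emph{stacks}. Equivalences and effective epimorphisms of stacks are detected on stalks. All limits and colimits are taken in $\X$.

\begin{definition}
A \emph{site} is a full subcategory $\V\subseteq\X$, closed under equivalences, with a class of maps in $\V$ called \emph{covers}, such that the following hold.
\begin{itemize}
\item[(S1)] The covers contain the equivalences and are closed under composition and under base change along maps of $\V$.
\item[(S2)] A map of stacks $Y'\to Y$ is an effective epimorphism iff for every $T\to Y$ with $T\in\V$ there is a cover $T'\to T$ such that $T'\to Y$ lifts to $Y'$.
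\item[(S3)] If $g$ and $f$ are maps in $\V$, if $g$ is an effective epimorphism and if $fg$ is a cover, then $f$ is a cover.
\item[(S4)] If $T'\to T$ is a cover and $X\to T$ is a map with $X\times_TT'\in\V$, then $X\in\V$.
\end{itemize}
\end{definition}

Here are the main examples.

A site is a \emph{pretopos} if it consists of $0$-truncated objects, if it is closed under finite limits, finite coproducts and quotients by equivalence relations, and if its covers are all its effective epimorphisms. Sets form such a site in spaces. So does every small pretopos in its hypercomplete sheaves.

The spectra of the countable algebras over a countable ring form a site, with \'etale, smooth, fppf or faithfully flat surjections as covers. Here $\X$ consists of the hypercomplete sheaves for the corresponding topology, and it has enough points by \cite[A.4.0.5]{SAG}. Axiom (S3) holds because these classes of maps are local on the source and closed under retracts, and (S4) is faithfully flat descent. Countability serves only to bound the size. The faithfully flat site is \emph{closed under towers}: for every tower of covers $\cdots\to W_1\to W_0$, the map $\lim W_k\to W_0$ is a cover.

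Let $\Man$ be the category of smooth manifolds which are Hausdorff and second countable, with components of bounded dimension. With surjective submersions as covers, it is a site in the hypercomplete sheaves for the open cover topology. For (S4), note that $X$ is locally over $T$ a retract of $X\times_TT'$, and that a retract of a manifold is a manifold.

\medskip

For a class $\C$ of maps of stacks, let $\Phi(\C)$ be the class of maps $X\to Y$ with the following property: for every $T\to Y$ with $T\in\V$, there is a map $W\to X\times_YT$ in $\C$ such that $W\in\V$ and $W\to T$ is a cover.

\begin{definition}
Let $\C_n$ be the class of equivalences if $n<0$, and put $\C_n=\Phi(\C_{n-1})$ if $n\ge0$. Let $\C_\infty$ be the union of all classes $\C$ with $\C\subseteq\Phi(\C)$. A map in $\C_n$ is an \emph{$n$-cover}. For $0\le n\le\infty$, a stack is \emph{$n$-geometric} if it receives an $(n-1)$-cover from an object of $\V$. We write \emph{geometric} for $\infty$-geometric. An \emph{atlas} is an $\infty$-cover with domain in $\V$.
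\end{definition}

Since $\Phi$ is monotone, we have $\C_n\subseteq\C_{n+1}\subseteq\C_\infty=\Phi(\C_\infty)$. Every cover is a $0$-cover, and every $\infty$-cover is an effective epimorphism by (S2).

\begin{lemma}\label{covers}
Let $0\le n\le\infty$.
\begin{itemize}
\item[(i)] The $n$-covers are closed under base change and composition.
\item[(ii)] An $\infty$-cover between objects of $\V$ is a cover.
\item[(iii)] If $g$ is an $(n-1)$-cover and $fg$ is an $n$-cover, then $f$ is an $n$-cover.
\item[(iv)] A map is an $n$-cover if its base change along an effective epimorphism is one.
\item[(v)] If $X\to Y$ is an $n$-cover and $Y$ is $n$-geometric, then so is $X$.
\item[(vi)] If $n\ge1$, every atlas of an $n$-geometric stack is an $(n-1)$-cover.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The class $\Phi(\C)$ is always closed under base change. Suppose that $\C$ is closed under base change and composition, and let $X\to Y\to T$ be two maps in $\Phi(\C)$ with $T\in\V$. Choose $W\to Y$ in $\C$ with $W\to T$ a cover, and then $W'\to X\times_YW$ in $\C$ with $W'\to W$ a cover. The map $W'\to X$ is in $\C$. Hence $\Phi(\C)$ is closed under composition. This proves (i) for finite $n$. For $n=\infty$, apply it to the class $\C$ of finite composites of $\infty$-covers, to obtain $\C\subseteq\Phi(\C)$.

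Statement (ii) follows from (S3). Statements (iii) and (v) follow from (i) and the definitions.

(iv) By (S2) we may consider a map $X\to T$ whose base change $X'\to T'$ along a cover $T'\to T$ is an $n$-cover. Choose an $(n-1)$-cover $W\to X'$ with $W\to T'$ a cover. The map $X'\to X$ is a $0$-cover. If $n\ge1$, then $W\to X$ is an $(n-1)$-cover and we apply (iii). If $n=0$, then $X\in\V$ by (S4), and $X\to T$ is a cover by (S3).

(vi) Let $W\to X$ be an atlas and $T\to X$ an $(n-1)$-cover with $T\in\V$. The map $W\times_XT\to W$ is an $(n-1)$-cover, so there is an $(n-2)$-cover $W'\to W\times_XT$ with $W'\in\V$. The map $W'\to T$ is a cover by (ii). Now apply (iii) and (iv).
\end{proof}

\section{Segal stacks}

The goal of this section is to compare a simplicial stack with its completion. The notation is that of \cite{JT}.

\medskip

For a simplicial stack $Y$ and a simplicial set $A$, put $A\bs Y=\lim_{\Delta[m]\to A}Y_m$. The maps $Y_m\to\Lambda^k[m]\bs Y$ with $0<k<m$ are the \emph{inner horn maps} of dimension $m$. For $f:Y\to X$ we put
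$$P_m(f)=\partial\Delta[m]\bs Y\times_{\partial\Delta[m]\bs X}X_m,\qquad \mu_m(f):Y_m\to P_m(f).$$
If $A\subseteq B$ are finite simplicial sets, then the map
\begin{equation}\label{cells}
B\bs Y\to A\bs Y\times_{A\bs X}B\bs X
\end{equation}
is a composite of base changes of the maps $\mu_m(f)$, one for each nondegenerate $m$-simplex of $B$ outside $A$.

\begin{definition}
The map $f$ is a \emph{local trivial fibration} if every $\mu_m(f)$ is an effective epimorphism. For $1\le n\le\infty$, it is an \emph{$n$-hypercover} if $\mu_m(f)$ is an $(n-m-1)$-cover for every $m$. A \emph{hypercover} is an $\infty$-hypercover.
\end{definition}

Each of these classes is closed under base change and composition. If $f$ is a hypercover, then $Y_m\to X_m$ and $P_m(f)\to X_m$ are $\infty$-covers by \eqref{cells}. By induction on $m$, a map between simplicial objects of $\V$ is a hypercover iff every $\mu_m$ is a cover in $\V$. This is the usual definition.

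Let $I_m\subseteq\Delta[m]$ be the chain of edges $(i,i+1)$. Let $K$ be the quotient of $\Delta[3]$ obtained by collapsing each of the edges $(0,2)$ and $(1,3)$ to a point. It is finite and has two vertices. A \emph{Segal stack} is a simplicial stack $X$ such that the maps $X_m\to I_m\bs X$ are equivalences. Its inner horn maps are then equivalences \cite[3.4]{JT}. It is \emph{complete} if $X_0\to K\bs X$ is an equivalence. For spaces this is Rezk's condition, by \cite[10.1]{R2}. In a complete Segal stack, $X_0\to X_1$ is the inclusion of the invertible arrows.

The inclusion of the complete Segal stacks has a left adjoint $L$, with unit $\eta$. The functor $L$ commutes with stalks, because both the inverse and the direct image of a point preserve finite limits, and hence complete Segal objects.

\begin{proposition}\label{completion}
The functor $L$ inverts local trivial fibrations. If the inner horn maps of $Y$ are effective epimorphisms, then $\eta:Y\to LY$ is a local trivial fibration.
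\end{proposition}

\begin{proof}
We may take $\X$ to be the $\infty$-category of spaces. Represent a local trivial fibration $f$ by a Reedy fibration between Reedy fibrant bisimplicial sets. The maps $\mu_m(f)$ are Kan fibrations surjective on components, hence on vertices. So $f$ induces a trivial fibration between the first rows. It is then a row-wise weak categorical equivalence by \cite[2.9]{JT}, and a Rezk weak equivalence by \cite[4.5]{JT}.

Now represent $Y$ by a Reedy fibrant bisimplicial set, and let $Q$ be its first row. The map $Q\to Y$ is a local trivial fibration, since $Q_m$ is the set of vertices of its $P_m$. The inner horn maps of $Y$ are surjective on vertices, so $Q$ is a quasi-category. By \cite[4.10]{JT}, $Q$ is the first row of a Reedy fibrant model of $LQ$. Hence $Q\to LQ\simeq LY$ is a local trivial fibration too. The composite
$$Q_m\to P_m(Q\to LY)\to P_m(Y\to LY)$$
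is therefore an effective epimorphism, and it factors through $\mu_m(\eta)$.
\end{proof}

\begin{lemma}\label{square}
Let $f:Y\to X$ be a local trivial fibration to a Segal stack, let $m\ge1$ and let $\Lambda\subset\Delta[m+1]$ be an inner horn. Then the horn map of $Y$ factors as
$$Y_{m+1}\xrightarrow{\ \mu_{m+1}\ }P_{m+1}\xrightarrow{\ q\ }\Lambda\bs Y,$$
where $q$ is the base change of $\mu_m$ along an effective epimorphism $e:\Lambda\bs Y\to P_m$. If $f$ is an $n$-hypercover, the horn map is an $(n-m-1)$-cover.
\end{lemma}

\begin{proof}
We have $\Lambda\bs Y=\Lambda\bs Y\times_{\Lambda\bs X}X_{m+1}$, and $\partial\Delta[m+1]$ is obtained from $\Lambda$ by attaching the missing face $d_k$. This gives the factorisation and the map $e$. The composite of $e$ with the horn map is $\mu_md_k$. It is an effective epimorphism, since $d_k$ has a section. Hence so is $e$.
\end{proof}

\begin{lemma}\label{truncated}
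Let $f:Y\to X$ be a local trivial fibration to a Segal stack and let $n\ge1$. If the inner horn maps of $Y$ of dimension $>n$ are equivalences, then $\mu_m(f)$ is an equivalence for $m\ge n$.
\end{lemma}

\begin{proof}
Suppose that $\mu_m$ is $c$-connective for all $m\ge n$, as is the case for $c=0$. For $m\ge n$, the map $q$ of \ref{square} has the $c$-connective section $\mu_{m+1}$. Thus $q$ is $(c+1)$-connective, and hence so is $\mu_m$. It follows that $\mu_m$ is an equivalence on stalks.
\end{proof}

\section{Quasi-categories in a site}

In this section we show that a simplicial object of $\V$ is a quasi-category exactly when it is a hypercover of its completion. We then match the levels on the two sides.

\begin{definition}
A simplicial object $U$ of $\V$ is a \emph{weak Kan object} if its inner horn maps are $\infty$-covers. It is a \emph{quasi-category} if moreover the map $K\bs U\to U_0$ given by the first vertex is an $\infty$-cover. It has \emph{level $n$} if its inner horn maps of dimension $>n$ are equivalences. We denote the resulting $\infty$-categories by $\WKan_n(\V)$ and $\QCat_n(\V)$, for $1\le n\le\infty$.
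\end{definition}

If $\V$ is closed under finite limits, then all these maps lie in $\V$, and the conditions say that they are covers. For sets the condition on $K$ is automatic.

\begin{proposition}\label{recognition}
Let $U$ be a weak Kan object. Then $\mu_m(\eta)$ is an $\infty$-cover for every $m\ge1$. Moreover, $U$ is a quasi-category iff $\eta:U\to LU$ is a hypercover.
\end{proposition}

\begin{proof}
Put $X=LU$. The map $\eta$ is a local trivial fibration by \ref{completion}. Let $\D$ be the class of finite composites of $\infty$-covers and of base changes of the maps $\mu_m$ with $m\ge1$. We show that $\D\subseteq\Phi(\D)$. By the proof of \ref{covers}(i), it suffices to show that $\mu_m\in\Phi(\D)$.

Let $T\to P_m$ be a map with $T\in\V$. With the notation of \ref{square}, it lifts to $H=\Lambda\bs U$ after a cover $T'\to T$. The horn map is an $\infty$-cover, so there is an atlas $W\to U_{m+1}\times_HT'$ with $W\to T'$ a cover. The composite
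$$W\to U_{m+1}\times_HT'\to P_{m+1}\times_HT'=U_m\times_{P_m}T'\to U_m\times_{P_m}T$$
belongs to $\D$. This proves the first statement.

Since $K\bs X\simeq X_0$, the map \eqref{cells} for the inclusion of the two vertices in $K$ is a map
\begin{equation}\label{Kmap}
K\bs U\to U_0\times_{X_0}U_0.
\end{equation}
It is a composite of base changes of maps $\mu_m$ with $m\ge1$, hence an $\infty$-cover. By \ref{covers}(i) and (iii), $U$ is a quasi-category iff the projection $U_0\times_{X_0}U_0\to U_0$ is an $\infty$-cover. By \ref{covers}(iv), this holds iff $\mu_0:U_0\to X_0$ is an $\infty$-cover.
\end{proof}

Behrend and Getzler use the nerve $J$ of the free isomorphism in place of $K$. At a finite level this makes no difference. Indeed $J\bs X\simeq X_0$, the simplicial set $J$ is finite in each dimension, and almost all $\mu_m$ are equivalences by \ref{truncated}, so the last paragraph of the proof applies to $J$.

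\medskip

We call a simplicial stack $Y$ \emph{submersive} if the two face maps $Y_1\to Y_0$ are $\infty$-covers. By \ref{covers}(i) and (iii), the domain of a hypercover is submersive iff its codomain is.

\begin{convention}\label{conv}
Whenever the level $n$ is finite, we are in one of two cases.
\begin{itemize}
\item[(F)] The site $\V$ is closed under finite limits.
\item[(M)] We have $\V=\Man$, and only submersive objects are admitted.
\end{itemize}
\end{convention}

\begin{lemma}\label{horns}
In case \textup{(F)} or \textup{(M)}, let $Y$ be a simplicial stack whose inner horn maps are $\infty$-covers. If $Y_j\in\V$ for $j<m$, then $\Lambda^k[m]\bs Y\in\V$ for $0<k<m$.
\end{lemma}

\begin{proof}
In case (F) the horn object is a finite limit of objects $Y_j$ with $j<m$. In case (M) we have $I_m\bs Y\in\V$ by (S1). For $0\le a<b\le m$ with $b-a\ge2$, choose a vertex $v(a,b)$ strictly between $a$ and $b$, with $v(0,m)=k$. Adjoin to $I_m$ the proper faces of $\Delta[m]$ which have extreme vertices $a,b$ and contain $v(a,b)$, ordered by $b-a$ and then by dimension. Each is attached along an inner horn of dimension $<m$, and the result is $\Lambda^k[m]$. By induction on $m$, the map $\Lambda^k[m]\bs Y\to I_m\bs Y$ is thus a composite of base changes of covers.
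\end{proof}

A submersive weak Kan object of level $n$ in $\Man$ will be called a \emph{Lie $n$-category}. It is a simplicial manifold whose source, target and inner horn maps are surjective submersions, the last being diffeomorphisms in dimension $>n$.

\begin{lemma}\label{open}
Let $U$ be a Lie $\infty$-category and put $X=LU$. Then $E=U_1\times_{X_1}X_0$ is an open submanifold of $U_1$, and the source map $E\to U_0$ is a cover. In particular, $U$ is a quasi-category.
\end{lemma}

\begin{proof}
The germs of maps $(\R^d,0)\to U_\bullet$ form a quasi-category, and a germ $f$ of an edge belongs to the subsheaf $E$ iff it is invertible there. We show that $f$ is invertible as soon as its value $f(0)$ is. Applied to charts of $U_1$, this proves that $E$ is open.

The map $U_2\to\Lambda^0[2]\bs U$ is a map of manifolds. It is a submersion at the double degeneracy of a vertex, since the tangent spaces along the degeneracies of a vertex form a simplicial vector space, hence a Kan complex. Therefore a germ $h$ with $h(0)$ degenerate has a left inverse.

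Suppose that $f(0)$ is invertible. Choose a $2$-simplex $\theta_0$ with $d_2\theta_0=f(0)$ and $d_1\theta_0$ degenerate. As the source map is a submersion, $d_0\theta_0$ extends to a germ $g$ composable with $f$. As the inner horn map is a submersion, $\theta_0$ extends to a germ $\theta$ with $d_2\theta=f$ and $d_0\theta=g$. The composite $d_1\theta$ has a left inverse, so $f$ has a left inverse $f'$. But $f'(0)$ is invertible, so $f'$ has a left inverse too. Hence $f$ is invertible.

The source map $E\to U_0$ is now a submersion with a section. The map $E\to U_0\times_{X_0}U_0$ is a base change of $\mu_1$, and it can replace \eqref{Kmap} in the proof of \ref{recognition}. So $\eta$ is a hypercover.
\end{proof}

\begin{definition}
A Segal stack $X$ is \emph{geometric} if every $X_m$ is. It has \emph{level $n$} if it is geometric, if $X_0$ is $n$-geometric, and if $X_1\times_{X_0^2}T^2$ is $(n-1)$-geometric for some atlas $T\to X_0$. We denote by $\CSS_n(\V)$ the $\infty$-category of complete Segal stacks of level $n$.
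\end{definition}

Level $\infty$ just means geometric. The last condition does not depend on the atlas. Indeed two atlases are covered by a third, and a cover $T'\to T$ induces a $0$-cover $X_1\times_{X_0^2}T'^2\to X_1\times_{X_0^2}T^2$. Its domain is $(n-1)$-geometric iff its codomain is, by \ref{covers}(v) in one direction, and in the other by composition if $n\ge2$ and by (S4) if $n=1$.

\begin{proposition}\label{levels}
Let $1\le n\le\infty$ and let $U$ be a simplicial object of $\V$.
\begin{itemize}
\item[(i)] If $U\in\WKan_n(\V)$, then $\mu_m(\eta)$ is an $(n-m-1)$-cover for $m\ge1$.
\item[(ii)] If $U\in\QCat_n(\V)$, then $\eta$ is an $n$-hypercover and $LU\in\CSS_n(\V)$.
\item[(iii)] If $U\to X$ is an $n$-hypercover of a Segal stack, then $U\in\WKan_n(\V)$. If $X$ is complete, then $U\in\QCat_n(\V)$.
\end{itemize}
\end{proposition}

\begin{proof}
Statement (iii) follows from \ref{square}, \ref{completion} and \ref{recognition}. For $n=\infty$ the others follow from \ref{recognition}, so let $n$ be finite.

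Statement (i) holds for $m\ge n$ by \ref{truncated}. Let $1\le m<n$ and suppose that $\mu_{m+1}$ is an $(n-m-2)$-cover. The horn map $q\mu_{m+1}$ of \ref{square} is a cover by \ref{horns}. Hence $q$ is an $(n-m-1)$-cover by \ref{covers}(iii), and so is $\mu_m$ by \ref{covers}(iv).

For (ii), put $X=LU$. Let $W$ be $K\bs U$ in case (F) and the manifold $E$ of \ref{open} in case (M). Then $W\to U_0$ is a cover, and $W\to U_0\times_{X_0}U_0$ is an $(n-2)$-cover by (i). As before, it follows that $\mu_0$ is an $(n-1)$-cover. Finally, the maps $U_m\to X_m$ are atlases, and $\mu_0$ and $\mu_1$ show that $X$ has level $n$.
\end{proof}

\section{The equivalence with complete Segal stacks}

We can now state the main results. We say that a functor is a \emph{localisation} at a class of maps if it is the universal functor of $\infty$-categories inverting them.

\begin{theorem}\label{mainfinite}
Let $1\le n<\infty$. The functor $L:\QCat_n(\V)\to\CSS_n(\V)$ is a localisation at the hypercovers, both in case \textup{(F)} and in case \textup{(M)}.
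\end{theorem}

\begin{theorem}\label{maininfinite}
Suppose that $\V$ is closed under towers, or is a pretopos, or is $\Man$. Then $L:\QCat_\infty(\V)\to\CSS_\infty(\V)$ is a localisation at the hypercovers. The same holds for its restriction to the submersive objects.
\end{theorem}

Both theorems reduce to the following \emph{resolution property}.
\begin{itemize}
\item[$(R_n)$] If $Y\to X$ is an $n$-hypercover of a Segal stack of level $n$, then there is an $n$-hypercover $U\to Y$ with $U$ a simplicial object of $\V$.
\end{itemize}
Indeed, assume $(R_n)$ and apply Proposition \ref{principle} of the appendix, with $\Q=\QCat_n(\V)$, $\G=\CSS_n(\V)$ and $\Hy$ the class of $n$-hypercovers. Its three hypotheses hold by \ref{levels}(ii), by \ref{completion}, and by $(R_n)$ with \ref{levels}(iii). The same is true for the submersive objects. So $L$ is a localisation at the $n$-hypercovers. It inverts all hypercovers, so it is also a localisation at these. The rest of the section is devoted to $(R_n)$.

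\begin{lemma}\label{next}
Let $n$ be finite and let $Y\to X$ be an $n$-hypercover of a Segal stack of level $n$. If $Y_m\in\V$ for $m<r$, then $Y_r$ is $\max(n-r,0)$-geometric.
\end{lemma}

\begin{proof}
We apply \ref{covers}(v). For $r=0$ we use the map $Y_0\to X_0$. For $r=1$ we use $\mu_1$, whose codomain is $(n-1)$-geometric since $Y_0\to X_0$ is an atlas. For $r\ge2$ we use the horn map $Y_r\to\Lambda^1[r]\bs Y$. It is an $(n-r)$-cover by \ref{square}, and its codomain is in $\V$ by \ref{horns}.
\end{proof}

The construction in the next lemma, and the idea of iterating it, are due to Pridham \cite[\S4]{Pr}.

\begin{lemma}\label{coinduce}
Let $Y$ be a simplicial stack and let $w:W\to Y_r$ be a $j$-cover. There is a map $g:Y'\to Y$ such that $\mu_m(g)$ is a $j$-cover for $m\le r$ and an equivalence for $m>r$, and such that $g_r$ is the composite of a $j$-cover $Y'_r\to W$ with $w$.
\end{lemma}

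\begin{proof}
Evaluation in degree $r$ has a right adjoint $G$, and $A\bs G(Z)=Z^{A_r}$. Put $Y'=Y\times_{G(Y_r)}G(W)$. The map $\mu_m(g)$ is a base change of the power of $w$ indexed by the surjections $[r]\to[m]$. The projection $Y'_r\to W$ to the factor indexed by the identity is a base change of the power of $w$ indexed by the other maps $[r]\to[r]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainfinite}]
Let $Y\to X$ be as in $(R_n)$, and suppose that $Y_m\in\V$ for $m<r$, where $r<n$. By \ref{next}, the stacks $Y_0,\dots,Y_r$ are $j$-geometric for $j=n-r$.

Suppose more generally that they are $j$-geometric with $1\le j\le n-r$. Apply \ref{coinduce} in the degrees $0,\dots,r$ in turn, each time to an atlas which is a $(j-1)$-cover. Each step is an $n$-hypercover, since $j-1\le n-m-1$ for $m\le r$. It is a $(j-1)$-cover in every degree by \eqref{cells}, so $j$-geometric and $(j-1)$-geometric terms remain so. It also makes the term being treated $(j-1)$-geometric. At the end, all the terms of degree $\le r$ are $(j-1)$-geometric. Repeating this, we bring them into $\V$.

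After finitely many steps we obtain an $n$-hypercover $U\to Y$ with $U_m\in\V$ for $m<n$. Then $U_m\in\V$ for all $m$, by \ref{next} and induction.
\end{proof}

For $n=\infty$ this process changes each term infinitely often, and a hypothesis on the site is needed.

\begin{proposition}\label{towers}
A site closed under towers satisfies $(R_\infty)$.
\end{proposition}

\begin{proof}
Let $\D$ be the class of maps $Z=\lim Z_k\to Z_0$ obtained from towers of $\infty$-covers. It is closed under base change. Suppose that $Z_0\in\V$. Put $W_0=Z_0$ and choose atlases $W_k\to Z_k\times_{Z_{k-1}}W_{k-1}$. Then $W=\lim W_k\to Z_0$ is a cover. The map $W\to Z$ is in $\D$, because it comes from the tower $(Z\times_{Z_k}W_k)$. Thus $\D\subseteq\Phi(\D)$, and the maps in $\D$ are $\infty$-covers.

Choose a sequence $(r_k)$ which takes every value infinitely often. Put $Y^0=Y$, and obtain $Y^{k+1}\to Y^k$ by applying \ref{coinduce} to an atlas $W_k\to Y^k_{r_k}$. Let $U$ be the limit. Each $\mu_m(U\to Y)$ belongs to $\D$, so $U\to Y$ is a hypercover. The stack $U_r$ is the limit of the $W_k$ with $r_k=r$. These form a tower of covers by \ref{covers}(ii), so $U_r\in\V$.
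\end{proof}

In the two remaining cases we construct $U$ one degree at a time, and the difficulty is to lift the degeneracies. Suppose that $\V$ consists of $0$-truncated objects and has finite products. Let $U$ be a simplicial object of $\V$ defined in degrees $<m$, and let $D_mU$ be its latching object. We have $D_0U=\emptyset$. For $m\ge1$, a proper subset $S\subset\{1,\dots,m\}$ determines the surjection $[m]\to[|S|]$ which jumps at the elements of $S$. Taking the faces of the corresponding degenerate simplex embeds $U_S=U_{|S|}$ as a retract of
$$M=(U_{m-1})^{m+1}.$$
A degenerate simplex is determined by its faces. Hence the Eilenberg--Zilber lemma, applied to stalks, gives
\begin{equation}\label{union}
U_S\cap U_{S'}=U_{S\cap S'},\qquad D_mU=\bigcup_SU_S\subseteq M.
\end{equation}

\begin{definition}
The site $\V$ has the \emph{extension property} if every map from such an object $D_mU$ to a geometric stack $P$ factors through an atlas of $P$.
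\end{definition}

\begin{proposition}\label{stepwise}
If $\V$ has the extension property, then $(R_n)$ holds for $1\le n\le\infty$. If $Y_0\in\V$, we can take $U_0=Y_0$.
\end{proposition}

\begin{proof}
Suppose that $U\to Y$ is constructed in degrees $<m$. Let $Y'\to Y$ be the extension for which $\mu_j$ is an equivalence for all $j\ge m$. It is an $n$-hypercover, so $P=Y'_m$ is geometric. To define $U\to Y$ in degree $m$ is to factor the map $D_mU\to P$ through an object $U_m$, by \cite[A.2.9.14--15]{HTT}. If $P\in\V$ we take $U_m=P$. Otherwise we use an atlas given by the extension property. In that case, if $n$ is finite, then $m<n$ and $P$ is $(n-m)$-geometric by \ref{next}. The atlas is then an $(n-m-1)$-cover by \ref{covers}(vi).
\end{proof}

\begin{proposition}\label{pretopos}
A pretopos has the extension property.
\end{proposition}

\begin{proof}
In any site closed under finite limits, geometric stacks are closed under pullbacks. Indeed, given $X\to Z\leftarrow Y$, choose atlases $W\to Z$, $T\to X\times_ZW$ and $T'\to Y\times_ZW$. Then $T\times_WT'$ is an atlas of $X\times_ZY$.

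In a pretopos, it follows that the class $\D$ of effective epimorphisms between geometric stacks satisfies $\D\subseteq\Phi(\D)$. We have $D_mU\in\V$ by \eqref{union}. So if $W\to P$ is an atlas, then $D_mU\sqcup W\to P$ is one too.
\end{proof}

Theorem \ref{maininfinite} follows from these three propositions and from Theorem \ref{manifolds} below.

\section{The extension property for manifolds}

The goal of this section is the following theorem.

\begin{theorem}\label{manifolds}
The site $\Man$ has the extension property.
\end{theorem}

The proof is given after Lemma \ref{cocycle}. We represent the map by a \v Cech cocycle, and then extend the cocycle by submersions to an open set of a Euclidean space. The second step is modelled on Milnor's construction of classifying maps from partitions of unity \cite{Mi}.

\medskip

Fix $m\ge1$, a simplicial manifold $U$ defined in degrees $<m$, and a map $f:D\to P$ from $D=D_mU$ to a geometric stack. By \eqref{union}, the sheaf $D$ is a finite union of closed submanifolds $U_S$ of $M$. For a subsheaf $A\subseteq M$ and an open set $O\subseteq M$, we put $A|O=A\times_MO$.

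The first lemma is the familiar fibrancy of cosimplicial groups \cite[X.4.9]{BK}.

\begin{lemma}\label{functions}
If $k<m$, every map $h:D_kU\to\R$ extends to $U_k$.
\end{lemma}

\begin{proof}
Suppose that $F:U_k\to\R$ is such that $\epsilon=h-F$ satisfies $\epsilon s_j=0$ for $j<i$. Then $F+\epsilon s_id_{i+1}$ has the same property for $j\le i$, because $d_{i+1}s_i$ is the identity and $s_id_{i+1}s_j=s_js_{i-1}d_i$ for $j<i$. Start with $F=0$.
\end{proof}

\begin{lemma}\label{sections}
Let $Y\to D|O$ be an $\infty$-cover and let $z\in O$. Then $Y$ has a section over $D|O'$ for some neighbourhood $O'$ of $z$.
\end{lemma}

\begin{proof}
For a downward closed family $\mathcal A$ of proper subsets of $\{1,\dots,m\}$, let $D_{\mathcal A}$ be the union of the $U_S$ with $S\in\mathcal A$. We prove the lemma for $D_{\mathcal A}$ by induction on the size of $\mathcal A$, shrinking $O$ as needed. The empty family is trivial. Let $S\in\mathcal A$ be maximal, put $\mathcal A'=\mathcal A\setminus\{S\}$, and let $\mathcal B$ be the family of proper subsets of $S$. By \eqref{union}, $D_{\mathcal A}$ is the pushout of $D_{\mathcal A'}\leftarrow D_{\mathcal B}\to U_S$, and the second map is the inclusion $D_kU\subseteq U_k$ with $k=|S|$. By induction there is a section $s$ over $D_{\mathcal A'}|O$. It remains to extend its restriction from $D_{\mathcal B}|O$ to $T=U_S\cap O$ near $z$.

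We may suppose that $z\in T$. Choose an atlas $W$ of the restriction of $Y$ to $T$. The map $W\to T$ is a surjective submersion. If $z$ is not a point of $D_{\mathcal B}$, any local section of it will do. Otherwise, apply the induction hypothesis for $\mathcal B$ to the base change of the atlas along $s$. It shows that $s$ lifts near $z$ to a map $s':D_{\mathcal B}|O\to W$. Near $s'(z)$ the submersion $W\to T$ is a projection with fibre $\R^e$. So $s'$ is given near $z$ by $e$ functions. Multiply them by a bump function equal to $1$ near $z$, and extend them to $U_S$ by \ref{functions}. This gives a local section of $W\to T$ extending $s'$.
\end{proof}

Construct a semi-simplicial manifold $W$ over $P$ by induction, taking for $W_k$ an atlas of the $k$th matching object $Q_k$ in $\X_{/P}$. As in \eqref{cells}, the maps $Q_k\to P$ and the face maps of $W$ are composites of base changes of the atlases already chosen. Hence $Q_k$ is geometric, and the face maps are submersions.

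Let $d$ be the dimension of $M$. The letters $\sigma,\tau,\rho$ will denote nonempty subsets of $\{0,\dots,d\}$. Put $W_\sigma=W_{|\sigma|-1}$. An inclusion $\tau\subseteq\sigma$ gives a face map $W_\sigma\to W_\tau$, and there is a canonical map $\colim_\sigma W_\sigma\to P$.

\begin{lemma}\label{cocycle}
There are an open covering $O_0,\dots,O_d$ of $M$ and maps $g_\sigma:D|O_\sigma\to W_\sigma$ compatible with the face maps, where $O_\sigma=\bigcap_{i\in\sigma}O_i$, such that $f$ is equivalent to the composite
$$D=\colim_\sigma D|O_\sigma\to\colim_\sigma W_\sigma\to P.$$
\end{lemma}

\begin{proof}
An open covering $(O_i)$ of $M$ gives a semi-simplicial stack $C$ over $P$, with $C_k=\bigsqcup D|O_{i_0\dots i_k}$, the sum being over all tuples of indices. A refinement gives a map between such objects. Suppose that a map $C\to W$ over $P$ is given in degrees $<k$, for a locally finite covering. To extend it is to lift the map $C_k\to Q_k$ to $W_k$. By \ref{sections}, each $O_{i_0\dots i_k}$ is covered by open sets over which a lift exists. Call them good.

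We refine the covering in the usual way, as in \cite[7.2.3.5]{HTT}. Choose an open covering $(V_i)$ with $\overline V_i\subseteq O_i$. For each $x\in M$ choose an index $i(x)$ and a neighbourhood $O'_x\subseteq V_{i(x)}$, so small that it meets $V_i$ only if $x\in O_i$, and that it lies in a good set for each $(k+1)$-tuple with $x\in O_{i_0\dots i_k}$. A nonempty intersection $O'_{x_0}\cap\dots\cap O'_{x_k}$ then lies in a good set for the tuple $(i(x_0),\dots,i(x_k))$. So the lift exists for the covering $(O'_x)$, and for any locally finite refinement of it.

We thus obtain a map $C\to W$ in degrees $\le d$. Using the open stars in the barycentric subdivision of a fine triangulation, refine the covering once more to a union of $d+1$ families of pairwise disjoint open sets. Let $O_i$ now be the union of the $i$th family. Then $D|O_\sigma$ is a summand of $C_{|\sigma|-1}$, compatibly with faces, and we restrict the map $C\to W$.
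\end{proof}

\begin{proof}[Proof of Theorem \ref{manifolds}]
Embed each $W_\sigma$ in a Euclidean space $E_\sigma$. Choose a tubular neighbourhood $\Omega_\sigma$ and a retraction $r_\sigma:\Omega_\sigma\to W_\sigma$ which is a submersion. Choose smooth functions $t_i:M\to[0,1]$ with support in $O_i$ and with $\max_it_i=1$ everywhere. Multiplying $g_\sigma$ by a cut-off function, we obtain a map $y_\sigma:D\to E_\sigma$ which equals $g_\sigma$ where the $t_i$ with $i\in\sigma$ are all positive. Together these define a map
$$\iota:D\to E=\R^{d+1}\times\prod_\sigma E_\sigma.$$
We also write $t_i$ and $y_\sigma$ for the coordinates of $E$. For an open set $N\subseteq E$, let $N_\sigma(a)$ be the part of $N$ where $t_i>a$ for all $i\in\sigma$.

By descending induction on $k$, we construct an open set $N$ containing the image of $\iota$, a number $0\le a<1$, and submersions $G_\sigma:N_\sigma(a)\to W_\sigma$ for $|\sigma|\ge k$, such that
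\begin{itemize}
\item[(1)] the maps $G_\sigma$ are compatible with the face maps;
\item[(2)] $G_\sigma\iota=g_\sigma$ on $\iota^{-1}N_\sigma(a)$;
\item[(3)] $\partial G_\sigma/\partial y_\rho=0$ whenever $|\rho|<k$.
\end{itemize}
For $k=d+2$ we take $N=E$ and $a=0$. Suppose that the construction is done for $k+1$. Choose $a<b<1$ and a smooth function $\chi:\R\to[0,1]$ which equals $0$ below $(a+b)/2$ and $1$ above $b$. Let $|\tau|=k$. By (1), the faces of the maps $G_{\tau\cup\{j\}}$ glue to a submersion
$$H_\tau:\bigcup_{j\notin\tau}N_{\tau\cup\{j\}}(a)\to W_\tau.$$
Put
$$\phi=1-\prod_{j\notin\tau}(1-\chi(t_j)),\qquad F_\tau=\phi H_\tau+(1-\phi)y_\tau.$$
Then $F_\tau:N_\tau(a)\to E_\tau$ is smooth, and $F_\tau\iota=g_\tau$. The set of points of $N$ at which $t_i\ge b$ for all $i\in\tau$ and $F_\tau\notin\Omega_\tau$ is closed in $N$ and misses the image of $\iota$. Remove these sets from $N$, for all $\tau$. Now put $G_\tau=r_\tau F_\tau$ on $N_\tau(b)$, and replace $a$ by $b$.

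Condition (1) holds because $\phi=1$ on $N_{\tau\cup\{j\}}(b)$. Conditions (2) and (3) are clear. Let us see that $G_\tau$ is a submersion. At a point where $\phi<1$, the derivative $\partial F_\tau/\partial y_\tau$ is $(1-\phi)$ times the identity, by (3) for $k+1$. At a point where $\phi=1$ we have $d\phi=0$, so $dG_\tau=dH_\tau$. This completes the induction.

At the end, replace $N$ by the union of the sets $N_{\{i\}}(a)$. It still contains the image of $\iota$, since $a<1$. The maps $G_\sigma$ define a map
$$N=\colim_\sigma N_\sigma(a)\to\colim_\sigma W_\sigma\to P,$$
whose composite with $\iota$ is equivalent to $f$ by (2). The map $N\sqcup W_0\to P$ is an atlas by \ref{covers}(iii). Indeed, its composite with the cover $\bigsqcup_iN_{\{i\}}(a)\sqcup W_0\to N\sqcup W_0$ is a surjective submersion onto $W_0$ followed by the atlas $W_0\to P$.
\end{proof}

\section{The equivalence with Segal categories}

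A Segal category is classically a Segal space with a discrete space of objects. In this section we compare its geometric analogue with the weak Kan objects. No condition on invertible edges is needed here. For Lie $2$-groupoids, a correspondence of this kind was found by Zhu \cite{Zh}.

\medskip

A \emph{Segal category} in $\V$ is a geometric Segal stack $X$ with $X_0\in\V$. It has level $n$ iff $X_1$ is $(n-1)$-geometric. Let $\Seg_n(\V)$ be the $\infty$-category of these objects. We call a hypercover \emph{strict} if it is an equivalence in degree $0$. For a stack $A$ put $\Cosk(A)_m=A^{m+1}$, and for a simplicial stack $Y$ put
$$RY=LY\times_{\Cosk((LY)_0)}\Cosk(Y_0).$$

\begin{theorem}
Let $\V$ be a pretopos or $\Man$, and let $1\le n\le\infty$, with Convention \ref{conv} in force. Then $R:\WKan_n(\V)\to\Seg_n(\V)$ is a localisation at the strict hypercovers.
\end{theorem}

\begin{proof}
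The object $RY$ is a Segal stack, and $\mu_m(RY\to LY)$ is an equivalence for $m\ge1$. So the canonical map $Y\to RY$ is an equivalence in degree $0$, and has the same maps $\mu_m$ as $\eta$ for $m\ge1$.

We apply \ref{principle} to the class of strict $n$-hypercovers. If $U\in\WKan_n(\V)$, then $U\to RU$ belongs to this class by \ref{levels}(i), and so $RU\in\Seg_n(\V)$. This is the first hypothesis. If $X$ is a Segal stack, then $X\to RX$ is an equivalence, by \ref{completion} and by \ref{truncated} with $n=1$. The three terms of the pullback defining $RX$ are local with respect to all strict hypercovers, hence so is $X$. This gives the second hypothesis, and it shows that $R$ inverts all strict hypercovers. The third hypothesis follows from \ref{stepwise} and \ref{levels}(iii), since $\V$ has the extension property.
\end{proof}

\section{Addendum}

Theorem \ref{mainfinite} suggests that the equivalence might hold at level $\infty$ in every site with finite limits. We show that it does not, even in algebraic geometry. Let $k=\mathbb Q(t_{m,i}:m,i\ge1)$.

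\begin{theorem}\label{counter}
Let $\V$ be the site of spectra of countable $k$-algebras, with \'etale, smooth or fppf covers. There is a geometric complete Segal stack which is not the completion of any quasi-category in $\V$.
\end{theorem}

With faithfully flat covers there is no such object, by \ref{maininfinite}.

\begin{proof}
We identify finite Galois sets with finite \'etale $k$-schemes, and profinite sets with the spectra of their algebras of locally constant functions. Let $B(r)$ be the Eilenberg--Mac Lane simplicial group of type $(\F,r)$. Maps to $B(r)$ are normalised $r$-cocycles. We write $|Y|$ for the colimit of a simplicial stack $Y$.

\emph{Galois cocycles.} The class $(t_{m,i})\in H^1(k,\F)$ corresponds to an extension of Galois modules $0\to\F\to A_{m,i}\to\F\to0$. Splicing these gives a resolution
$$\cdots\to A_{m,2}\to A_{m,1}\to\F\to0.$$
Apply the Dold--Kan functor, and let $E_m$ be the fibre of the augmentation over $1\in\F$. It is a simplicial finite \'etale scheme whose stalks are contractible Kan complexes. The projection $A_{m,l+1}\to\F$ defines a cocycle $\gamma_{m,l}:E_m\to B(l)$. It represents the Yoneda product $(t_{m,1})\cdots(t_{m,l})\in H^l(k,\F)$.

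\emph{A profinite poset.} For $m,l\ge1$, let $S_{m,l}$ be the nerve of the poset of nonempty proper subsets of a set with $m+2$ elements. It is an $m$-sphere of dimension $m$. Let $N_j$ be the one-point compactification of $\bigsqcup_{m,l}(S_{m,l})_j$, with added point $\infty$. Then $N$ is the nerve of a profinite poset, so it is a complete Segal stack with terms in $\V$. Let $c_{m,l}$ be the indicator function of one nondegenerate $m$-simplex of $S_{m,l}$. It is a normalised cocycle on $N$ which generates $H^m(S_{m,l},\F)$.

\emph{The stack $X$.} Let $Y^m$ be obtained from $N\times E_m$ by collapsing $\mathrm{sk}_{m-1}N\times E_m$ onto $\mathrm{sk}_{m-1}N$. The cup product $c_{m,l}\cup\gamma_{m,l}$ vanishes on the collapsed part, so it defines a map $Y^m\to B(m+l)$. Let $Y$ be the fibre product of all the $Y^m$ over $N$. The map $Y^m\to N$ is an isomorphism in degrees $<m$, so this product is finite in each degree and commutes with stalks. On a stalk, a contraction of $E_m$ onto a vertex makes $Y^m\to N$ a fibrewise deformation retraction. The same is then true of $Y\to N$, so $|Y|\simeq|N|$. We obtain a map
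$$f:|N|\simeq|Y|\to|B|,\qquad B=\prod_{m,l}B(m+l).$$
The simplicial group $B$ is finite in each degree, and $B_0=1$. It is thus a quasi-category in $\V$. Its stalks are Kan complexes, so its completion is constant with value $|B|$. By \ref{recognition}, the base point $1\to|B|$ is an $\infty$-cover. Put $X_j=N_j\times_{|B|}1$. Then $X$ is a pullback of complete Segal stacks, hence is one. It is geometric, since $X_j\to N_j$ is an $\infty$-cover.

\emph{The contradiction.} Suppose that $X\simeq LU$ for a quasi-category $U$. By \ref{recognition} the maps $U_j\to X_j\to N_j$ are covers, so they are of finite presentation. Choose a point $u\in U_0(k')$ over $\infty$, with $k'/k$ finite. Choose $m$ so large that $k'$ is purely transcendental on $t_{m,1},t_{m,2},\dots$ over a subfield. Taking residues shows that $(t_{m,1})\cdots(t_{m,l})$ is nonzero in $H^l(k',\F)$ for every $l$.

The constant simplicial object $\infty$ is the cofiltered limit of the subobjects $N'\subseteq N$ obtained by deleting finitely many spheres. By finite presentation, $u$ and its degeneracies extend, for some $N'$, to a map $N'\times\Spec k'\to U$ over $N$ in degrees $\le m$. Choose $l$ with $S_{m,l}\subseteq N'$. Since $S_{m,l}$ has dimension $m$, we obtain a map
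$$S_{m,l}\times\Spec k'\to U\to X$$
over $N$. Therefore $f$ is null on $|S_{m,l}|\times\Spec k'$. But its component in $|B(m+l)|$ is the product of the generator of $H^m(S_{m,l},\F)$ with $(t_{m,1})\cdots(t_{m,l})$. This is nonzero by the K\"unneth formula.
\end{proof}

\section{Appendix}

This appendix contains the criterion for localisation used in sections four and six. Large categories are treated in a larger universe.

\medskip

We need a theorem of Mazel-Gee \cite[3.8]{MG}. Let $\mathcal W$ be a subcategory of an $\infty$-category $\Q$ containing the equivalences, and let $\Fun([k],\Q)^{\mathcal W}$ consist of all functors and of the transformations with components in $\mathcal W$. The theorem says that the completion of the simplicial space $[k]\mapsto|\Fun([k],\Q)^{\mathcal W}|$ is the complete Segal space of $\Q[\mathcal W^{-1}]$. It follows that a functor $R:\Q\to\G$ is a localisation at the maps that it inverts, provided that the fibres of $\Fun([k],\Q)\to\Fun([k],\G)$ are weakly contractible for all $k$. For ordinary categories this criterion is due to Hinich \cite{Hi}.

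\begin{proposition}\label{principle}
Let $\mathcal E$ be an $\infty$-category with finite limits. Let $\Hy$ be a class of maps containing the equivalences and closed under composition and base change. Let $\Q$ and $\G$ be full subcategories such that
\begin{itemize}
\item[(i)] every object of $\Q$ has a map in $\Hy$ to an object of $\G$;
\item[(ii)] the objects of $\G$ are local with respect to $\Hy$;
\item[(iii)] if $Y\to X$ is in $\Hy$ and $X\in\G$, there is a map $U\to Y$ in $\Hy$ with $U\in\Q$.
\end{itemize}
Then the maps in \textup{(i)} define a functor $R:\Q\to\G$, which has weakly contractible fibres and is a localisation at the maps of $\Q$ belonging to $\Hy$.
\end{proposition}

\begin{proof}
By (ii), a map $U\to X$ in $\Hy$ with $X\in\G$ is a reflection of $U$ into $\G$. This defines $R$, and $R$ inverts the maps in $\Hy$.

Let $I$ be a finite poset and let $Y:I\to\mathcal E$ be a diagram each of whose terms has a map in $\Hy$ to an object of $\G$. We first construct a \emph{resolution} of $Y$, that is, a map $U\to Y$ with components in $\Hy$ such that $U$ takes values in $\Q$. We proceed by descending induction on $p\in I$, choosing $U(p)\in\Q$ with a map in $\Hy$ to
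$$M(p)=Y(p)\times_{\lim_{q>p}Y(q)}\lim_{q>p}U(q).$$
The map $M(p)\to Y(p)$ is a composite of base changes of the maps $U(q)\to M(q)$ with $q>p$. So it is in $\Hy$, and $U(p)$ exists by (iii).

The fibre $\mathcal F$ of $\Fun([k],\Q)\to\Fun([k],\G)$ over $X$ is the $\infty$-category of resolutions of $X$. It has an object $U^0$. Let $U:I\to\mathcal F$ be a diagram indexed by a finite poset. Resolving the diagram $U\times_XU^0$ over $I\times[k]$, we obtain a diagram $W:I\to\mathcal F$ and transformations
\begin{equation}\label{span}
U\leftarrow W\to U^0
\end{equation}
with components in $\Hy$, where $U^0$ is constant. Hence $U$ is null-homotopic. By simplicial approximation, every map from a sphere to $|\mathcal F|$ is represented by a diagram indexed by a finite poset. Thus $\mathcal F$ is weakly contractible, and $R$ is a localisation at the maps that it inverts.

It remains to see that a map $f:U(0)\to U(1)$ inverted by $R$ becomes invertible when $\Hy$ is inverted. We regard $f$ as a diagram $[1]\to\mathcal F$ with $k=0$, and form \eqref{span}. The two maps $W(i)\to U^0$ are in $\Hy$, so $W(0)\to W(1)$ becomes invertible. The two maps $W(i)\to U(i)$ are in $\Hy$, so $f$ becomes invertible too.
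\end{proof}

\section{Epilogue}

The theorem of Joyal and Tierney has been generalised by changing the shape $\Delta$: to trees by Cisinski and Moerdijk \cite{CM}, and to the categories $\Theta_n$ by Ara \cite{Ar}. Here we have kept the shape and changed the coefficients. Kan objects in manifolds were studied by Henriques \cite{He} and by Rogers and Zhu \cite{RZ}.

In Theorem \ref{mainfinite}, axiom (S4) serves only to match the levels exactly. It was used for \ref{covers}(iv) when $n=0$ and for the independence of the atlas at level $1$. Without it, the proof of \ref{levels} shows that a quasi-category of level $n$ is an $(n+1)$-hypercover of its completion, and $(R_n)$ still holds for $n\ge2$. So in case (F), $L$ is still a localisation from the union of the $\QCat_n(\V)$ to the union of the $\CSS_n(\V)$, taken over finite $n$.

We do not have a characterisation of the sites for which the equivalence holds at level $\infty$. The example of Theorem \ref{counter} uses a scheme of objects which is not noetherian, and we leave open the case of affine schemes of finite type over a field.

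\end{document}
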